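\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\M{\mathcal M}

\title{Reading a rooted planar map off\\ a normal planar lambda term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lambda term is \emph{normal} if no $\beta$-reduction applies to it, and
\emph{planar} if its variables are used once each, in last-in, first-out
order. Zeilberger and Giorgetti proved that normal planar terms correspond to
rooted planar maps, with the size of a term matching the number of edges and
its \emph{outer neutral handles} matching the degree of the outer face. We
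give a short proof of this theorem. We first write down the map of a term
without recursion: its half-edges are the neutral subterms, its edges are the
applications, and its vertices are the groups of variables that are bound
together. We then deduce the theorem from one lemma about splitting the root
vertex of a planar map. Terms are only taken apart along their own grammar,
and the outer neutral handles turn out to be the outer face itself.
\end{abstract}

\section{Introduction: a map hidden in a term}

Read a lambda term from left to right, pushing $x$ onto a stack at each
abstraction $\lambda x$. A linear term is \emph{planar} if every variable,
when its turn comes to be used, can be popped from the top of the stack. For
instance, $\lambda x.\lambda y.y(\lambda z.zx)$ is planar, while
$\lambda x.\lambda y.x(\lambda z.zy)$ is not. Counting closed $\beta$-normal
planar terms by number of variables gives the sequence
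\[ 1,\ 2,\ 9,\ 54,\ 378,\ 2916,\ \dots \]
which Tutte \cite{tutte63} had found when counting \emph{rooted planar maps}
(connected graphs embedded in the sphere, with a distinguished oriented edge)
by number of edges.

Zeilberger and Giorgetti \cite{zg} discovered this coincidence and explained
it by a bijection, under which maps with $n$ edges and outer face degree $d$
correspond to terms of size $n+1$ with $d+1$ ``outer neutral handles''. They
took Tutte's decomposition of maps \cite{tutte68} as given, and devised
surgeries on terms to imitate it. Our aim is to prove the same theorem, with
both parameters, while leaving the terms alone. The plan is the following:
\begin{itemize}
\item In Section~\ref{sec:terms} we recall the definitions concerning terms,
and discuss earlier work.
\item In Section~\ref{sec:perm} we define two permutations of the neutral
subterms of a term. Together they form its map.
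\item In Section~\ref{sec:bij} we show that application amounts to drawing a
loop, and a string of abstractions to splitting the root vertex. Every planar
map with an edge arises in this way exactly once, and the theorem follows.
\end{itemize}
The only outside results we use are the Jordan curve theorem and the standard
encoding of maps by permutations, with Euler's formula.

\section{Neutral terms, normal terms, and handles}
\label{sec:terms}

The notions in this section are those of \cite{zg}. We write $[\Gamma]t$ for
a term $t$ with its ordered list $\Gamma$ of free variables. Terms are taken
up to renaming, and distinct variables always get distinct names.

\begin{definition}
\emph{Neutral} and \emph{normal} planar terms are generated by the rules
\[
\frac{}{[x]x\text{ neutral}}\qquad
\frac{[\Gamma]t\text{ neutral}\quad[\Delta]w\text{ normal}}
     {[\Gamma,\Delta]t(w)\text{ neutral}}\qquad
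\frac{[\Gamma]t\text{ neutral}}{[\Gamma]t\text{ normal}}\,s\qquad
\frac{[x,\Gamma]w\text{ normal}}{[\Gamma]\lambda x.w\text{ normal}}.
\]
The \emph{size} of a term, or its number of \emph{$s$-nodes}, is the number
of uses of rule $s$ in its derivation. An \emph{NPT} is a normal planar term
with one free variable.
\end{definition}

All terms below are planar. A normal term is a possibly empty string of
abstractions followed by a neutral term, its \emph{body}. Hence a neutral
term other than a variable has a unique expression
\begin{equation}\label{eq:app}
[\Gamma,\Delta]\,t(\lambda x_j\dots\lambda x_1.u),
\qquad\text{with $[\Gamma]t$ and $[x_1,\dots,x_j,\Delta]u$ neutral.}
\end{equation}
Here $t$ and $u$ are arbitrary, and $j$ is any integer from $0$ to the number
of free variables of $u$. The \emph{head} of a neutral term is its leftmost
variable. By induction on \eqref{eq:app}, it is the first of the free
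variables.

\begin{definition}\label{def:handles}
A \emph{(neutral) handle} of a term is an occurrence of a neutral subterm.
The set $O$ of \emph{outer} handles is given by $O(x)=\{x\}$,
$O(\lambda x.w)=O(w)$, and
\[
O(t(w))=
\begin{cases}
\{t(w)\}\cup O(w)\cup O(t)&\text{if $w$ has no free variable,}\\
\{t(w)\}\cup O(w)&\text{otherwise.}
\end{cases}
\]
\end{definition}

Every variable is used exactly once, and we identify it with the handle where
it is used.

\begin{proposition}\label{prop:body}
Taking the body is a bijection from NPTs of size $n+1$ to neutral terms with
$n$ applications, and it preserves outer handles.
\end{proposition}
\begin{proof}
A neutral term $[x_1,\dots,x_i]t$ has $i\ge1$, so it is the body of exactly
one NPT, namely $[x_i]\lambda x_{i-1}\dots\lambda x_1.t$. This NPT uses rule
$s$ once for $t$ and once for the argument of each application. Abstractions
do not affect $O$.
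\end{proof}

\subsection{Related work}

The proof in \cite{zg} sorts NPTs into three classes according to the use of
their free variable, and performs a different surgery on each of the two
non-trivial classes. To invert the second surgery one must find all the
places where a variable can be inserted without destroying planarity, and
these are identified with the outer handles by inspecting string diagrams.
The result is then matched against Tutte's decomposition. None of these steps
occurs below. We reprove the statement of that theorem, and make no claim as
to whether the two bijections agree.

The closest work to ours is that of Fang \cite{fang}, who gave a direct
size-preserving bijection which restricts to loopless maps. He characterizes
the syntax trees of terms by inequalities, converts them into labelled
\emph{v-trees}, and shows that v-trees describe a \emph{one-corner
decomposition} of maps. The idea of decomposing maps to suit the terms is
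his, as is the use for this purpose of the number of vertices on the outer
face, of which our parameter $f$ is the dual. Lemma~\ref{lem:main} can be
viewed as a binary, dual and differently rooted relative of his
decomposition. In this form it needs no intermediate family of trees, and it
makes the outer face obey the very recursion of
Definition~\ref{def:handles}, which is what gives the second parameter of the
theorem.

That neutral terms are the natural partners of maps, with free variables
counting cells, also appears in Zeilberger's enumeration for arbitrary genus
\cite{z15}. Definition~\ref{def:map} can be pictured as gluing together nodes
of a plane tree, and in this it resembles the inverse of Bernardi's vertex
explosion for tree-rooted maps \cite{bernardi}. We borrow from \cite{cyz} the
convention of rooting a map at an unpaired half-edge.

\section{A pair of permutations for every neutral term}
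\label{sec:perm}

\subsection{From rooted maps to permutations}

A \emph{rooted map} is a finite set of \emph{half-edges} with two
permutations $\sigma$ and $\alpha$ which together act transitively, where
$\alpha$ is an involution with exactly one fixed point $r$, the \emph{root}.
Maps are taken up to relabelling. The \emph{vertices} are the cycles of
$\sigma$, the \emph{edges} are the $2$-cycles of $\alpha$, and the
\emph{faces} are the cycles of $\varphi=\alpha\circ\sigma$. The map is
\emph{planar} if
\[ \#\text{vertices}-\#\text{edges}+\#\text{faces}=2. \]
The \emph{outer face} is the face containing $r$, and its \emph{degree} is
its number of elements other than $r$.

This is the usual encoding of rooted maps on the sphere
\cite[Chapter~1]{lz}. The permutation $\sigma$ turns counterclockwise around
the vertices, each half-edge belongs to the face on its left, and $r$ is an
extra stub drawn in the corner to the left of the oriented root edge, at its
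source. The \emph{vertex map}, which has no edge, consists of $r$ alone.

\begin{definition}
The \emph{root word} of a map $M$ is the cycle of $\sigma$ through $r$,
written as a word starting with $r$. A letter of this word is \emph{final} if
no later letter belongs to the same face. We write $f(M)$ for the number of
final letters.
\end{definition}

Thus each face meeting the root vertex has exactly one final letter. The last
letter of the root word is sent to $r$ by $\varphi$, so \emph{it is the final
letter of the outer face}. In particular $f(M)\ge1$.

\subsection{The map of a neutral term}

Let $[\Gamma]t$ be neutral. Its variables are partitioned into ordered
\emph{blocks}: one block is $\Gamma$, and each maximal non-empty string of
abstractions $\lambda x_j\dots\lambda x_1$ gives a block $x_1,\dots,x_j$. The
\emph{spine} $S(x)$ of a variable $x$ is the word listing the handles with
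head $x$, from the largest down to $x$ itself. For a list of variables we put
$S(x_1,\dots,x_j)=S(x_1)\cdots S(x_j)$.

\begin{definition}\label{def:map}
$\M(t)$ is the set of handles of $t$, equipped with the following
permutations:
\begin{itemize}
\item $\sigma$ has one cycle $(S(B))$ for each block $B$;
\item $\alpha$ fixes $t$, and in each application it exchanges the function
with the body of the argument.
\end{itemize}
\end{definition}

Both are well defined: every handle lies in exactly one spine, and every
handle other than $t$ is the function, or the body of the argument, of
exactly one application.

For example, number the handles of $[y,x]\,(y(\lambda z.zx))(\lambda v.v)$ as
follows:
\[
1=\text{the whole term},\quad 2=v,\quad 3=y(\lambda z.zx),\quad 4=zx,\quad
5=x,\quad 6=y,\quad 7=z.
\]
The blocks are $(y,x)$, $(z)$ and $(v)$, and we obtain:
\[
\begin{aligned}
\sigma&=(1\,3\,6\,5)(4\,7)(2)\\
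\alpha&=(1)(3\,2)(6\,4)(7\,5)\\
\varphi&=(1\,2\,3\,4\,5)(6\,7)
\end{aligned}
\qquad\qquad
\begin{tikzpicture}[baseline=0pt,font=\small,
                    v/.style={circle,fill,inner sep=1.6pt}]
\node[v] (A) at (0,0) {};
\node[v] (B) at (2.8,0) {};
\node[v] (C) at (-2,0) {};
\draw[dashed] (A) -- (0,0.7) node[above] {$1$};
\draw (A) -- node[pos=.2,below] {$3$} node[pos=.8,below] {$2$} (C);
\draw (A) to[bend left=40]
  node[pos=.2,above] {$5$} node[pos=.8,above] {$7$} (B);
\draw (A) to[bend right=40]
  node[pos=.2,below] {$6$} node[pos=.8,below] {$4$} (B);
\end{tikzpicture}
\]
The outer face $\{1,\dots,5\}$ is the set of outer handles, and the final
letters $6,5$ are the free variables $y,x$. We shall see that both facts hold
in general.

\section{Relating terms to maps via the splitting of a vertex}
\label{sec:bij}

\subsection{Decomposition of rooted planar maps}

We use two elementary operations on planar maps.

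\paragraph{Drawing a loop.}
Let $M_1$ and $M_2$ be disjoint planar maps, with roots $a$ and $b$ and root
words $U$ and $W$. Define $M_1*_0M_2$ by making $\{a,b\}$ an edge, adding a
new root $r$, and replacing the vertices $(U)$ and $(W)$ by the single vertex
$(r\,U\,W)$. The new edge is a loop, with $M_1$ inside it and $M_2$ outside.
The permutation $\varphi$ still sends the last letter of $U$ to $a$, and its
only change is that $r$ is inserted between the last letter of $W$ and $b$.
Therefore
\begin{equation}\label{eq:faces}
\text{the faces of $M_1*_0M_2$ are those of $M_1$ and $M_2$, with $r$ added
to the face of $b$.}
\end{equation}
One vertex is lost and one edge is gained, so the result is planar.

Conversely, suppose that in a planar map $a=\sigma(r)$ and $b=\alpha(a)$ form
a loop. The root word is then $r\,U\,W$, with $U$ starting at $a$ and $W$ at
$b$. By the Jordan curve theorem the loop separates the sphere, with the rest
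of $U$ on one side and the rest of $W$ on the other. The two sides give the
unique pair of planar maps for which the given map is $M_1*_0M_2$.

\paragraph{Switching.}
To \emph{switch} two half-edges $p$ and $c$ is to exchange their images under
$\sigma$, and hence also under $\varphi$. This operation is its own inverse.
In either permutation, it splits a cycle containing both $p$ and $c$ so as to
separate them, and otherwise it merges their two cycles. Suppose that $p$ and
$c$ share a vertex but not a face, or a face but not a vertex. Then the
switch turns each of these situations into the other. It preserves
$\#\text{vertices}+\#\text{faces}$, and it preserves transitivity because $p$
and $c$ remain in one orbit. So in these two situations it preserves
planarity.

\begin{definition}\label{def:star}
With $M_1$ and $M_2$ as above, let $1\le j\le f(M_2)$. Let $p$ be the last
letter of $U$, let $c$ be the $j$th final letter of $M_2$, and write $W=PQ$
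with $P$ ending at $c$. We define $M_1*_jM_2$ by switching $p$ and $c$ in
$M_1*_0M_2$, which splits the root vertex:
\[ (r\,U\,P\,Q)\quad\leadsto\quad(r\,U\,Q)\,(P). \]
\end{definition}

By \eqref{eq:faces}, $p$ and $c$ lie in different faces before the switch, so
$M_1*_jM_2$ is planar.

\begin{lemma}\label{lem:main}
Every rooted planar map $M$ with at least one edge equals $M_1*_jM_2$ for a
unique pair of rooted planar maps $M_1,M_2$ and a unique $j$ with
$0\le j\le f(M_2)$. Moreover, for any such triple:
\begin{enumerate}
\item[(i)] the final letters of $M_1*_jM_2$ are those of $M_1$, followed by
those of $M_2$ except the first $j$;
\item[(ii)] the outer face of $M_1*_jM_2$ consists of $r$ and the outer face
of $M_2$, together with the outer face of $M_1$ exactly when $j=f(M_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$, claims (i) and (ii) follow from \eqref{eq:faces}. For $j\ge1$, the
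switch merges the face of $p$, which is the outer face of $M_1$, with the
face of $c$, and changes no other face. Since $c$ is final in $M_2$, its face
contains no letter of $Q$. So no letter of $U$ comes to share a face with a
letter of $Q$, and the letters of $U$ and $Q$ are final exactly when they
were before. As $r$ shares its face with the last letter, this proves (i).
The face of $c$ is the outer one exactly when $c$ is the last letter of $W$,
that is, when $j=f(M_2)$. This proves (ii).

Now let $M$ be given, and put $a=\sigma(r)$ and $b=\alpha(a)$. Transitivity
gives $a\ne r$. In any decomposition, $a$ and $b$ are the roots of $M_1$ and
$M_2$, and $j=0$ if and only if $\{a,b\}$ is a loop. We have dealt with
loops, so assume that $b$ is not at the root vertex, and set
\[ p=\text{the final letter of the face of $a$},\qquad c=\sigma^{-1}(b). \]
In any decomposition these must be the $p$ and $c$ of
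Definition~\ref{def:star}. Indeed, the last letter of $U$ shares a face with
$a$ and is final in $M$ by (i), while the vertex $(P)$ runs from $b$ to $c$.
Switching them back recovers $M_1*_0M_2$, hence $M_1$ and $M_2$, and then $c$
determines $j$. This proves uniqueness.

For existence, write the root word of $M$ as $r\,U\,Q$, with $U$ running from
$a$ to $p$, and the vertex of $b$ as $(P)$, with $P$ running from $b$ to $c$.
Since $\varphi(c)=\alpha(b)=a$, the half-edges $p$ and $c$ share a face but
not a vertex. Switching them gives a planar map $N$ with root word
$r\,U\,P\,Q$, in which $\{a,b\}$ is a loop. So $N=M_1*_0M_2$, where $M_1$ and
$M_2$ have root words $U$ and $PQ$. The face of $c$ in $N$ is part of the
face of $p$ in $M$, which contains no letter of $Q$ because $p$ is final.
Thus $c$ is a final letter of $M_2$, say the $j$th, and $M=M_1*_jM_2$.
\end{proof}

\subsection{The bijection and its parameters}

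\begin{proposition}\label{prop:bij}
$\M$ is a bijection from neutral planar terms to rooted planar maps. For
every neutral term $[\Gamma]t$, the list of final letters of $\M(t)$ is
$\Gamma$, and its outer face is $O(t)$.
\end{proposition}

\begin{proof}
We first show by induction that the map of a term is a rooted planar map with
the stated final letters and outer face. A variable gives the vertex map, for
which this is clear. Let $T=t(\lambda x_j\dots\lambda x_1.u)$ be as in
\eqref{eq:app}. Since the head of a neutral term is its first free variable,
the root words of $\M(t)$ and $\M(u)$ are $U$ and $PQ$, where
\[ U=S(\Gamma),\qquad P=S(x_1,\dots,x_j),\qquad Q=S(\Delta). \]
If $j\ge1$ then $P$ ends at $x_j$, which by induction is the $j$th final
letter of $\M(u)$.

Compare $\M(T)$ with these two maps. There is one new handle, the root $T$,
and it goes at the front of the first spine of $U$. The old roots $t$ and $u$
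are now paired by $\alpha$. The two blocks of free variables are replaced by
the block $\Gamma,\Delta$ and, if $j\ge1$, the block $x_1,\dots,x_j$. So the
vertices $(U)$ and $(PQ)$ are replaced by $(T\,U\,Q)$ and, if $j\ge1$, $(P)$.
This says that
\begin{equation}\label{eq:hom}
\M\bigl(t(\lambda x_j\dots\lambda x_1.u)\bigr)=\M(t)*_j\M(u).
\end{equation}
Hence $\M(T)$ is a rooted planar map. Its final letters are $\Gamma,\Delta$
by Lemma~\ref{lem:main}(i). Its outer face is $O(T)$ by
Lemma~\ref{lem:main}(ii), since $j=f(\M(u))$ exactly when $\Delta$ is empty.

It remains to see that each planar map $M$ has exactly one preimage, which we
do by induction on its number of edges. The vertex map comes only from the
variable. Any other $M$ is uniquely $M_1*_jM_2$, and by induction $M_1$ and
$M_2$ have unique preimages $t$ and $u$. The term $u$ has $f(M_2)\ge j$ free
variables, so the term \eqref{eq:app} exists. By \eqref{eq:hom}, it is the
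one and only preimage of $M$.
\end{proof}

\begin{theorem}[Zeilberger and Giorgetti \cite{zg}]
For all $n,d\ge0$, rooted planar maps with $n$ edges and outer face degree
$d$ are in bijection with NPTs having $n+1$ $s$-nodes and $d+1$ outer neutral
handles.
\end{theorem}

\begin{proof}
Send an NPT with body $t$ to $\M(t)$. This is a bijection by
Propositions~\ref{prop:body} and~\ref{prop:bij}. If the NPT has $n+1$
$s$-nodes, then $t$ has $n$ applications and $\M(t)$ has $n$ edges. The outer
handles are the elements of the outer face, and including the root there are
$d+1$ of these when the degree is $d$.
\end{proof}

Two further parameters can be read off from the blocks and the final letters.

\begin{corollary}
Under this bijection, an NPT with $i$ leading abstractions, in which $k$
arguments are abstractions, corresponds to a map with $k+1$ vertices whose
root vertex meets $i+1$ distinct faces.
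\end{corollary}

\end{document}
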